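\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cone}{\overline{\Gamma}^{*}}
\begin{document}

\title{The Diversity-Multiplexing Region of the MIMO Downlink: Optimality of NOMA and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the multiple-input multiple-output (MIMO) downlink under slow i.i.d.\ Rayleigh fading. An $M$-antenna base station without channel knowledge serves $K$ statistically identical users with $N\geq M$ antennas, and each user has its own multiplexing gain and diversity order. For diversity orders up to $N-M+1$, the optimal region is found explicitly for all $K$, $M$ and $N$, and non-orthogonal multiple access (NOMA) attains it. The main result is that no such solution exists for general diversity orders. For every $p$, the normalized almost entropic cone of $p$ random variables is a section of one of these regions. Hence no algorithm can decide whether a given list of multiplexing gains and diversity orders is achievable. Moreover, the region need not be a polytope, and layered Gaussian MIMO-NOMA can be strictly suboptimal. The same conclusions hold for diversity-embedded codes on a single MIMO link.
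\end{abstract}

\section{Introduction}

Non-orthogonal multiple access (NOMA) lets a base station (BS) serve several users in one resource block. Their signals are superimposed at different power levels and separated by successive interference cancellation (SIC). Ding, Adachi and Poor \cite{DAP} applied this principle to multiple-input multiple-output (MIMO) systems in which the BS does not know the channel matrices. Their zero-forcing design has diversity order $N-M+1$, multiplied by a factor due to user ordering, and it was compared with orthogonal multiple access (OMA). A more basic question is which rates and diversity orders can be offered by \emph{any} scheme, and whether NOMA offers them.

For one user the answer is the diversity-multiplexing tradeoff of Zheng and Tse \cite{ZT}. Inner and outer bounds for the downlink were given in \cite{WAP}. With statistically identical users, the problem is equivalent to that of diversity-embedded codes \cite{DCDA}, which protect several messages unequally on one link. Diggavi and Tse \cite{DT} solved that problem for channels with one degree of freedom. Layered schemes for general arrays were developed in \cite{GE} and \cite{BNC}. To our knowledge, the optimal region for general arrays has remained open.

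A separate line of work relates coding problems to entropy functions. Chan and Grant \cite{CG} constructed wired networks whose rate regions encode the entropy region, and Li \cite{Li} proved that network coding is undecidable. Yashfe \cite{Yashfe}, building on \cite{KY}, proved that membership in the almost entropic cone is undecidable. Such reductions are free to design a network or a matroid. Here the channel is fixed by its antenna numbers, and only a rate and a reliability can be chosen for each user. The closest wired problem with this much symmetry, symmetrical multilevel diversity coding, is solved by superposition coding \cite{YZ}.

This paper makes two contributions.
\begin{itemize}
\item The optimal region is determined for all $K$ and $N\geq M$ when every diversity order is at most $N-M+1$ (Theorem~\ref{thm1}). It is attained by MIMO-NOMA with time-varying power allocation.
\item For general diversity orders, the region is shown to contain the almost entropic cones as sections (Theorem~\ref{thm2}). The diversity-multiplexing problem for the i.i.d.\ Rayleigh downlink is therefore undecidable (Corollary~\ref{cor1}). The idea of prescribing an entropy vector through rates is due to \cite{CG}. What is new is that the diversity orders alone can force an arbitrary entropy vector on the transmitted signal.
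\end{itemize}

\section{System Model}

A BS with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ users with $N\geq M$ antennas each. In every time slot, user $k$ observes
\begin{equation}
\mathbf y_k=\sqrt\rho\,\mathbf H_k\mathbf x+\mathbf n_k .
\end{equation}
The channel matrices and the noise have independent $\mathcal{CN}(0,1)$ entries. The matrix $\mathbf H_k$ is constant over the codeword and known only to user $k$. The block length $n$ is arbitrary, and each codeword has energy at most $n$. Logarithms are binary.

The pair $(\mathbf r,\mathbf d)\in\mathbb R_+^K\times\mathbb R_+^K$ is \emph{achievable} if, for every $\epsilon>0$ and all large $\rho$, some code has rates $R_k$ and average error probabilities $\mathrm P_{e,k}$ with
\begin{equation}\label{def}
\left|\frac{R_k}{\log\rho}-r_k\right|\leq\epsilon,\qquad
\mathrm P_{e,k}\leq\min\{\epsilon,\rho^{-d_k+\epsilon}\}\quad\text{for all }k.
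\end{equation}
Thus a user with $d_k=0$ still needs a vanishing error probability. Users are numbered so that $d_1\geq\cdots\geq d_K$. Each $\mathrm P_{e,k}$ depends only on the law of $\mathbf H_k$, so the same definition describes $K$ messages sent to one receiver.

Let $\sigma_1\geq\cdots\geq\sigma_M$ be the singular values of $\mathbf H$. The \emph{depth} $\beta_i$ of mode $i$ is $\log(\rho\sigma_i^2)/\log\rho$, clipped to $[0,1]$, and $\beta(\mathbf H)=(\beta_1,\dots,\beta_M)$ is the \emph{state}. For any $\beta\in[0,1]^M$, with its entries sorted in decreasing order, define
\begin{equation}
c(\beta)=\sum_{i=1}^M w_i(1-\beta_i),\qquad w_i=M+N+1-2i .
\end{equation}
Note that $\sum_i w_i=MN$. The eigenvalue analysis of \cite{ZT} gives, for $d\geq 0$ and sorted $\beta$,
\begin{equation}\label{ld}
\mathrm P\big(c(\beta(\mathbf H))>d\big)\leq\rho^{-d+o(1)},\qquad
\mathrm P\big(\rho\sigma_i^2\leq\rho^{\beta_i}\ \forall i\big)\geq\rho^{-c(\beta)-o(1)} .
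\end{equation}
Accordingly, user $k$ has to decode in all states of
\[
\cB_k=\{\beta: c(\beta)\leq d_k\},\qquad \cB_1\supseteq\cdots\supseteq\cB_K .
\]

\emph{Order feedback:} The BS in \cite{DAP} also knows a ranking of the users, based there on zero-forcing gains. Suppose that users are ranked by $\mu=\prod_i\sigma_i^{2w_i}$ and that the targets are attached to the ranks. The ranked channels are independent of the ranking itself. The $j$-th worst channel has density proportional to $\Pi(\mu)^{j-1}(1-\Pi(\mu))^{K-j}$ relative to the Rayleigh law, where $\Pi$ is the distribution function of $\mu$ and $\Pi(\rho^{-x})=\rho^{-x+o(1)}$ for $x\geq0$. This law is unitarily invariant and satisfies \eqref{ld} with the exponents multiplied by $j$. The results below therefore apply to this model after the diversity order of the $j$-th worst user is divided by $j$.

\section{Design and Optimality of Layered MIMO-NOMA}\label{sec3}

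A codeword is divided into finitely many classes of slots. In each class, the depth axis $[0,1]$ is cut into consecutive \emph{bands}, which are given to \emph{layers} in increasing order of the layer index. A layer need not appear in every class. The owner of the band $[t,t']$ sends a white Gaussian vector with power proportional to $\rho^{-t}$. Each layer is coded across all of its bands, and its bits may be divided among several users. Receivers decode the layers in order by SIC. Related layerings in time and power appear in \cite{GE} and \cite{BNC}.

Let $\Psi_j(x)$ be the length of the part of $[0,x]$ owned by layer $j$, averaged over the slots. Once the earlier layers are removed, layer $j$ has mutual information
\begin{equation}\label{mi}
\sum_{i=1}^M\Psi_j(\beta_i)\log\rho
\end{equation}
per slot, to first order. The scheme \emph{supports} $(\mathbf r,\mathbf d)$ if each user $k$ receives multiplexing gain $r_k$, and every layer that it decodes has rate at most \eqref{mi} throughout $\cB_k$.

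The first lemma justifies this definition and also covers non-Gaussian layers.

\begin{lemma}\label{lem1}
(a) A Gaussian layer has mutual information at least \eqref{mi} minus $O(1)$. This holds for any distribution of the later layers, provided that they are independent of it and have power $O(\rho^{-t'})$ in a slot where it owns $[t,t']$.

(b) Consider $K$ independent layers with arbitrary distributions and bounded power. Suppose that layer $k$, given the earlier ones, has mutual information at least $(r_k-o(1))\log\rho$ per slot, uniformly over $\beta(\mathbf H)\in\cB_k$. Then $(\mathbf r,\mathbf d)$ is achievable, and user $k$ decodes layers $1,\dots,k$.
\end{lemma}
\begin{proof}See Appendix~\ref{appA}.\end{proof}

The second lemma applies to all codes and is the basis of both converses. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. A function $F$ is submodular if $F(\beta\vee\beta')+F(\beta\wedge\beta')\leq F(\beta)+F(\beta')$.

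\begin{lemma}\label{lem2}
If $(\mathbf r,\mathbf d)$ is achievable, there are functions $F_0,\dots,F_K$ on $[0,1]^M$ with the following properties.
\begin{itemize}
\item[(P1)] Each $F_k$ is symmetric, nondecreasing, submodular and $1$-Lipschitz in each coordinate, and $F_k(0)=0$.
\item[(P2)] $F_{k-1}-F_k$ is nondecreasing, and it is at least $r_k$ on $\cB_k$.
\item[(P3)] For $0\leq y\leq x\leq x+h\leq1$, with the other coordinates fixed,
\[
F_k(x,y,\cdot)+F_k(x+h,y+h,\cdot)\leq 2F_k(x+h,y,\cdot).
\]
\item[(P4)] For any states $\beta^0,\dots,\beta^p$, the set function
$S\mapsto F_k\big(\beta^0\vee\bigvee_{j\in S}\beta^j\big)-F_k(\beta^0)$ lies in the almost entropic cone $\cone_p$ defined in Section~\ref{sec4}.
\end{itemize}
\end{lemma}
\begin{proof}See Appendix~\ref{appB}.\end{proof}

\begin{theorem}\label{thm1}
Assume $d_1\leq N-M+1$. Let $\theta_k=1-d_k/(N-M+1)$, $\theta_0=0$, $\theta_{K+1}=1$ and $\Delta_k=\theta_k-\theta_{k-1}$. Then $(\mathbf r,\mathbf d)$ is achievable if and only if there are $g_1,\dots,g_K\in[0,1]$ such that, with $g_{K+1}=0$,
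\begin{equation}\label{region}
\sum_{j=1}^k r_j\leq\sum_{j=1}^k g_j\Delta_j+(M-1)\Big(1-\sum_{j=k+1}^{K+1}\Delta_j\max_{k<l\leq j}g_l\Big),\qquad 1\leq k\leq K .
\end{equation}
Every such pair is supported by layered MIMO-NOMA.
\end{theorem}
\begin{proof}See Appendix~\ref{appC}.\end{proof}

With the order feedback described above, Theorem~\ref{thm1} covers diversity orders up to $(N-M+1)(K-k+1)$ for the $k$-th best user. These are the orders obtained in \cite{DAP} for a cluster of $K$ users.

As an example, take $M=N=K=2$ and $\mathbf d=(1/2,0)$. The optimal region is $r_1+r_2\leq2$, $2r_1+r_2\leq3$, while OMA gives $2r_1/3+r_2/2\leq1$. The largest common multiplexing gain is $1$ with NOMA and $6/7$ with OMA.

\section{The Impact of Higher Diversity Orders}\label{sec4}

Let $\Omega=\{1,\dots,p\}$. A \emph{polymatroid} is a nondecreasing submodular function $v$ on the subsets of $\Omega$ with $v(\emptyset)=0$. It is \emph{modular} if $v(S)=\sum_{j\in S}v(\{j\})$. The \emph{almost entropic cone} $\cone_p$ is the closure of the set of functions $S\mapsto H(Z_S)$, where $Z_1,\dots,Z_p$ are finite-valued random variables. Four known facts will be used.
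\begin{itemize}
\item[(F1)] $\cone_p$ is a closed convex cone of polymatroids and contains the modular ones \cite{ZY,MC}.
\item[(F2)] If $h\in\cone_p$, then $S\mapsto h(S)-\sum_{j\in S}[h(\Omega)-h(\Omega\setminus\{j\})]$ is in $\cone_p$ \cite{MC}. Consequently, if $v$ is a polymatroid, $m$ is modular and $v+m\in\cone_p$, then $v\in\cone_p$.
\item[(F3)] $\cone_4$ is not polyhedral \cite{Matus}.
\item[(F4)] No algorithm decides, given $p$ and an integer vector $v$, whether $v\in\cone_p$ \cite[Theorem 1]{Yashfe}.
\end{itemize}

\begin{theorem}\label{thm2}
Given $p\geq1$, let $M=4p+8$. One can compute integers $N\geq M$ and $K$, a rational vector $\mathbf d$, and an injective affine map $v\mapsto\mathbf r(v)$ with rational coefficients, such that for every polymatroid $v$ with $v(\Omega)\leq1$,
\[
(\mathbf r(v),\mathbf d)\text{ is achievable}\iff v\in\cone_p .
\]
If $(\mathbf r(v),\mathbf d)$ is supported by layered MIMO-NOMA, then $v$ is modular.
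\end{theorem}
\begin{proof}The construction is given below and is analyzed in Appendix~\ref{appE}.\end{proof}

\begin{corollary}\label{cor1}
The following hold for the i.i.d.\ Rayleigh MIMO downlink, and for diversity-embedded codes on one i.i.d.\ Rayleigh MIMO link.
\begin{enumerate}
\item No algorithm decides, given $M,N,K$ and rational $(\mathbf r,\mathbf d)$, whether $(\mathbf r,\mathbf d)$ is achievable.
\item For $M=24$ and suitable $N$, $K$ and $\mathbf d$, the set of achievable $\mathbf r$ is not a polytope.
\item Some achievable pairs are supported by no layered MIMO-NOMA scheme.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1), take an integer vector $v$, test the polymatroid axioms, and scale it so that $v(\Omega)\leq1$. A test for achievability would then contradict (F4). For 2), take $p=4$. If the set were a polytope, so would be $\cone_4\cap\{v(\Omega)\leq1\}$, contrary to (F3). For 3), take $p=2$ and let $v$ be the entropy function of two copies of one fair bit.
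\end{proof}

In particular, no procedure can produce a finite rational linear program for the region from $M$, $N$ and $\mathbf d$.

The construction has two special users, $A$ and $B$. They must decode whenever the depths of the modes add up to $s$ and to $L$, respectively. The other users fix how much signal space remains for $A$ and $B$ at each depth. User $A$ then bounds certain conditional entropies from above, user $B$ bounds them from below, and the bounds meet.

\subsection{Choice of the depth levels}

Let $q=2p+3$, $q'=2p+5$ and $\eta=1/(4qq')$, so that $M=q+q'$. Let $\mathcal P$ be the set of pairs $(S,\Omega)$ and $(\Omega,S)$ with $S\subsetneq\Omega$. Introduce free variables $s$, $L$, $z_j^0,z_j^1$ for $j\in\Omega$, and $y_\pi$ for $\pi\in\mathcal P$. For $S\subseteq\Omega$ and $\pi=(S,S')\in\mathcal P$, put
\begin{equation}\label{levels}
z(S)=\sum_{j\in S}z_j^1+\sum_{j\notin S}z_j^0,\qquad
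x_S=\frac{s-2z(S)}3,\qquad
y'_\pi=\frac{L-2z(S)-3x_{S'}-2y_\pi}{q}.
\end{equation}
The numbers $z_j^b$ and $x_S$ are the \emph{large levels}, and $y_\pi$ and $y'_\pi$ are the \emph{small levels}. Choose the free variables so that:
\begin{itemize}
\item[(C1)] $z_1^1>z_1^0>\cdots>z_p^1>z_p^0>x_S$ for all $S$. The large levels lie in $\big((1-\eta)s/q,(1+\eta)s/q\big)$, the small levels lie in $\big(s/q',(1+\eta)s/q'\big)$, and $L>2s$.
\item[(C2)] The levels, $s$ and $L$ are distinct positive integers. If at most $M$ levels, with repetitions allowed, add up to $s$ or to $L$, then this equation is an identity in the free variables.
\end{itemize}
Condition (C1) defines an open cone. It is nonempty: take $L=(2+\eta/2)s$, $y_\pi=(1+\eta/2)s/q'$, and the $z_j^b$ just above $s/q$. The levels are distinct linear forms, so any rational point of this cone outside finitely many hyperplanes satisfies (C2) after scaling. Such a point can be found by enumeration. The interval for the small levels contains two integers, so $\eta s>1$.

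List the levels as $t_1<\cdots<t_J$, and set $t_0=0$ and $t_{J+1}=L$. By (C1), every small level is below every large level, and
\begin{equation}\label{narrow}
t_J\leq 3t_1/2 .
\end{equation}
Two families of multisets are needed. The multiset $U(S,S')$ has $q$ elements: two copies of $z_j^1$ for each $j\in S$, two copies of $z_j^0$ for each $j\notin S$, and three copies of $x_{S'}$. The multiset $T_\pi$ has $q'$ elements: two copies of $y_\pi$ and $q$ copies of $y_\pi'$. Then $U(S,S)$ has sum $s$, $T_\pi$ has sum above $s$, and $U(\pi)\cup T_\pi$ has sum $L$.

\subsection{Choice of the level weights}

Let $\gamma=3Mp^3$ and
\[
a(S)=2|S|-v(S),\qquad b(S)=2p(p-1)+2|S|+v(S).
\]
Define weights $\chi_A$ and $\chi_B$ by the following table, in which $\pi=(S,S')$.
\[
\begin{array}{c|c|c}
t&\chi_A(t)&\chi_B(t)\\\hline
0&0&0\\
y_\pi&\gamma s/q'&\gamma t-\frac12\big[3p^2(p-|S'|)+b(S)\big]\\
y'_\pi&\gamma s/q'&\gamma t\\
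x_S&\gamma t-a(S)/3&\gamma t+p^2(p-|S|)\\
z_j^b&\gamma t&\gamma t\\
L&\gamma s&\gamma L-2p
\end{array}
\]
Each term added to $\gamma t$ has absolute value at most $3p^3=\gamma/M$. Both weights are therefore nondecreasing along $t_0,\dots,t_{J+1}$. A function of one level is extended to multisets by summation. Thus
\begin{equation}\label{tight}
\chi_A(U(S,S))=\gamma s-a(S),\qquad
\chi_A(T_\pi)=\gamma s,\qquad
\chi_B(U(\pi)\cup T_\pi)=\gamma L-b(S).
\end{equation}

\begin{lemma}\label{lem3}
Let $\ell$ be a multiset of at most $M$ elements of $\{t_1,\dots,t_J\}$.

(a) If its sum is at least $s$, then $\chi_A(\ell)\geq\gamma s$, or $\ell=U(S,S)$ for some $S$.

(b) If its sum is at least $L$, then $\chi_B(\ell)\geq\gamma L$, or $\ell=U(\pi)\cup T_\pi$ for some $\pi\in\mathcal P$.
\end{lemma}
\begin{proof}See Appendix~\ref{appD}.\end{proof}

\subsection{Choice of the users}

From here on, depths, multiplexing gains and diversity orders are measured in units of $1/L$. States then lie in $[0,L]^M$, and $\varrho=\rho^{1/L}$ is the base of all exponents. The vectors in Theorem~\ref{thm2} are those below divided by $L$.

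Let $N=4M^2L$ and
\[
\omega=\frac1{8M},\qquad
\lambda=\frac{1}{J+1+J(J-1)/2},\qquad
\lambda_l=(J+1-l)\lambda,\qquad
\kappa=\frac{\lambda\omega}{3\gamma L}.
\]
There are $K=2J+3$ users, listed in decreasing order of diversity.
\[
\begin{array}{c|c|c}
\text{user}&\text{diversity order}&\text{multiplexing gain}\\\hline
E_1&MNL-w_1t_1&\lambda_1t_1\\
E_l,\ 2\leq l\leq J&MNL-w_1t_l&2\lambda_l(t_l-t_{l-1})\\
A&MNL-N(s-\frac12)&\kappa\gamma s\\
B&MNL-N(L-\frac12)&\kappa\gamma L\\
G_l,\ 1\leq l\leq J+1&w_M(L-t_l)&M\big(D(t_l)-D(t_{l-1})\big)
\end{array}
\]
Here $D(0)=0$ and, for $1\leq m\leq J+1$,
\begin{align}
C(t_m)&=t_m-\sum_{l\leq m}r_{E_l}-\frac12\sum_{l>m}r_{E_l},\label{Cdef}\\
D(t_m)&=C(t_m)-\kappa\chi_A(t_m)-\kappa\chi_B(t_m)-2\kappa\,\big|\{j:z_j^1\leq t_m\}\big|,\label{Ddef}
\end{align}
where $l$ ranges over $1,\dots,J$. The gains of the users $G_l$ are nonnegative, because Appendix~\ref{appE} identifies them with band lengths. They are affine in $v$, and $v(S)$ can be recovered from $D(x_S)$.

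\section{Conclusion}

Layered MIMO-NOMA attains the entire diversity-multiplexing region of the Rayleigh downlink for diversity orders up to $N-M+1$. For general diversity orders, the region contains the almost entropic cones as sections and cannot be decided by any algorithm. The undecidability concerns exact membership, with the numbers of antennas and users as part of the input, and the instances used are large. It leaves room for exact solutions on small arrays and for good approximations in general.

\appendices

\section{Proof for Lemma \ref{lem1}}\label{appA}

(a) For a Gaussian input, Gaussian noise is the worst independent noise with given second moments. The band $[t,t']$ therefore yields at least
\[
\sum_i\log\Big(1+\frac{c_1\rho^{1-t}\sigma_i^2}{1+c_2\rho^{1-t'}\sigma_i^2}\Big)
\geq\sum_i\big|[t,t']\cap[0,\beta_i]\big|\log\rho-O(1),
\]
where $c_1,c_2>0$ are constants. Averaging over the slots gives the claim.

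(b) Suppose $c(\beta(\mathbf H))\leq d_k+\epsilon$. Raising every depth by $\epsilon$, capped at $1$, gives a state in $\cB_k$. This adds at most $M\epsilon\log\rho+O(1)$ to any of the mutual informations. Hence, for large $\rho$, each layer $j\leq k$ can carry the rate $(r_j-2M\epsilon)^+\log\rho$ over $\mathbf H$.

Draw independent random codebooks, fix $\rho$, and let $n\to\infty$. The SIC error probability tends to zero for each such $\mathbf H$. By dominated convergence and \eqref{ld}, the ensemble error probability of user $k$ is eventually at most $\rho^{-d_k-\epsilon+o(1)}$. After scaling the input by a constant, the energy constraint fails with vanishing probability, and offending codewords are replaced by zero. Markov's inequality gives one code that is good for all $K$ users.

\section{Proof for Lemma \ref{lem2}}\label{appB}

Take a code satisfying \eqref{def}, with $M\times n$ codeword $\mathbf X$. Let $\mathbf V$ be an independent Haar unitary matrix, and let $\mathbf u_i$ be row $i$ of $\mathbf V\mathbf X$. Define nested quantizations
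\[
Q_i(x)=\big\lfloor 2^{\lceil (x/2)\log\rho\rceil}\mathbf u_i\big\rfloor,\qquad
Q_\beta=(Q_1(\beta_1),\dots,Q_M(\beta_M)),
\]
where the floor acts on all real and imaginary parts. Consider
\[
\frac{H(Q_\beta\mid W_1,\dots,W_k,\mathbf V)}{n\log\rho}.
\]
The energy constraint gives $H(Q_i(0)\mid\mathbf V)=O(n)$, and refining $Q_i(x)$ to $Q_i(x+h)$ adds at most $n(h\log\rho+2)$ bits. These functions therefore converge to limits $F_k(\beta)$ along a sequence of codes with $\epsilon\to0$ and $\rho\to\infty$, where $\rho$ is large for each $\epsilon$.

\subsection{Properties (P1) and (P4)}
The pair $(Q_\beta,Q_{\beta'})$ is equivalent to $Q_{\beta\vee\beta'}$, and each member determines $Q_{\beta\wedge\beta'}$. This gives monotonicity and submodularity. Symmetry follows from the invariance of $\mathbf V$ under row permutations. Given $\mathbf V$, the quantizations are finite-valued. The function in (P4) is thus a limit of scaled averages of entropy functions, and (F1) applies.

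\subsection{Property (P2)}
The difference $F_{k-1}-F_k$ is the normalized limit of $I(W_k;Q_\beta\mid W_1,\dots,W_{k-1},\mathbf V)$, which is nondecreasing in $\beta$.

Let $\beta\in\cB_k$ be sorted, and let $\mathcal E$ be the event that $\rho\sigma_i^2\leq\rho^{\beta_i+2\epsilon}$ for all $i$. If every $\beta_i+2\epsilon>1$, then $\mathrm P(\mathcal E)\to1$. Otherwise \eqref{ld} and $w_i\geq1$ give $\mathrm P(\mathcal E)\geq\rho^{-d_k+2\epsilon-o(1)}$. In both cases user $k$ errs with probability at most $2\epsilon$ given $\mathcal E$.

The right singular matrix of $\mathbf H_k$ can be taken to be Haar and independent of the singular values. On $\mathcal E$, the user's observation is therefore a degraded version of $(Y,\mathbf V)$, where $Y$ consists of the rows $\rho^{(\beta_i+2\epsilon)/2}\mathbf u_i$ in unit noise. Fano's inequality gives $H(W_k\mid Y,\mathbf V)\leq1+2\epsilon nR_k$. Given $Q_\beta$, the signal in $Y$ is known to within $O(\rho^\epsilon)$ per entry. Hence
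\[
H(W_k\mid Q_\beta,\mathbf V)\leq H(W_k\mid Y,\mathbf V)+I(\mathbf X;Y\mid Q_\beta,\mathbf V)=O(\epsilon n\log\rho+n).
\]
Since the messages are independent, $F_{k-1}(\beta)-F_k(\beta)\geq r_k$.

\subsection{Property (P3)}
Rotate the first two rows of $\mathbf V$ by an angle $\varphi$ with $\sin\varphi=\frac12\rho^{-(x-y)/2}$. The new matrix is also Haar. Let $Q$ and $Q'$ be the quantizations at the state $(x+h,y,\cdot)$ before and after the rotation. They have the same conditional entropy.

Since $\mathbf u_1=\mathbf u_1'\cos\varphi-\mathbf u_2'\sin\varphi$, each of $Q$ and $Q'$ determines $Q_{(x,y,\cdot)}$ up to $O(n)$ bits. Since $\mathbf u_2=(\mathbf u_1'-\mathbf u_1\cos\varphi)/\sin\varphi$, together they determine $Q_{(x+h,y+h,\cdot)}$ up to $O(n)$ bits. Submodularity of entropy gives (P3).

\section{Proof for Theorem \ref{thm1}}\label{appC}

\subsection{Converse}
Put $\psi_k(y)=F_k(1,\dots,1,y)$. Define $g_j\in[0,1]$ by $g_j\Delta_j=\psi_{j-1}(\theta_j)-\psi_{j-1}(\theta_{j-1})$, with $g_j=0$ if $\Delta_j=0$. Since $(1,\dots,1,\theta_j)\in\cB_j$, property (P2) gives $r_j\leq\psi_{j-1}(\theta_j)-\psi_j(\theta_j)$. Summing, and using $\psi_0(0)\leq M-1$ and $\psi_k(\theta_k)\geq\psi_k(0)$, we obtain
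\begin{equation}\label{sum}
\sum_{j\leq k}r_j\leq M-1+\sum_{j\leq k}g_j\Delta_j-\psi_k(0).
\end{equation}

For $i<M$, let $\phi_i(x)=F_k(1,\dots,1,x,0,\dots,0)$, with $x$ in position $i$. For $y\leq x$, symmetry, submodularity and (P3) give
\begin{align*}
\phi_i(x+h)-\phi_i(x)&\geq F_k(x+h,y,1,\dots,1)-F_k(x,y,1,\dots,1)\\
&\geq F_k(x+h,y+h,1,\dots,1)-F_k(x+h,y,1,\dots,1)\\
&\geq\psi_k(y+h)-\psi_k(y).
\end{align*}
Thus $\phi_i'(x)\geq\psi_k'(y)$ whenever $y\leq x$ and both derivatives exist. For $k<l\leq K$, the increment of $\psi_k$ over $[\theta_{l-1},\theta_l]$ is at least $g_l\Delta_l$, by (P2). It follows that
\[
\phi_i(\theta_j)-\phi_i(\theta_{j-1})\geq\Delta_j\max_{k<l\leq j}g_l,\qquad j>k .
\]
Finally, $\psi_k(0)=\sum_{i<M}[\phi_i(1)-\phi_i(0)]$. Substitution into \eqref{sum} gives \eqref{region}.

\subsection{Achievability}
We may take $g_1=1$. Label the slots uniformly by $\xi\in(0,1)$, and call layer $j$ active if $g_j>\xi$. An active layer $j$ owns $[\theta_{j-1},\tau]$, where $\tau\geq\theta_j$ is the start of the next active layer, or $1$ if there is none.

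For $\beta\in\cB_j$ we have $\sum_i(1-\beta_i)\leq d_j/w_M=1-\theta_j$, and hence $\sum_i(\tau-\beta_i)^+\leq\tau-\theta_j$. The band therefore contributes a multiplexing gain of at least
\[
M(\tau-\theta_{j-1})-(\tau-\theta_j)=(M-1)(\tau-\theta_{j-1})+\Delta_j .
\]
For $j>k$, the interval $[\theta_{j-1},\theta_j]$ belongs to a layer after $k$ exactly when $\xi<\max_{k<l\leq j}g_l$. Averaging over $\xi$ shows that layers $1,\dots,k$ together carry the right side of \eqref{region}. User $k$ decodes all of these layers, so the messages can be placed in the layers in order.

\section{Proof for Lemma \ref{lem3}}\label{appD}

\subsection{Part (a)}
Let $\ell$ contain $k$ large and $k'$ small levels, and put $\nu=k/q+k'/q'$. Then $(1+\eta)\nu\geq1$. Since $\nu$ is a multiple of $1/(qq')=4\eta$, we have $\nu\geq1$.

If $k=0$, then $\chi_A(\ell)=\gamma s\nu\geq\gamma s$. If $k,k'>0$, then $\nu\neq1$, because $q$ and $q'$ are coprime. Using $\eta s>1$,
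\[
\chi_A(\ell)\geq\gamma s(1-\eta)(1+4\eta)-\gamma\geq\gamma s .
\]

Let $k'=0$. If the sum is at least $s+1$, then $\chi_A(\ell)\geq\gamma(s+1)-\gamma$. If the sum is $s$, compare coefficients by (C2). The coefficient of $s$ shows that $\ell$ contains exactly three levels of the form $x_S$. Suppose that $j$ belongs to $n_j$ of these three sets. The coefficient of $z_j^1$ shows that $z_j^1$ occurs $2n_j/3$ times, so $n_j\in\{0,3\}$. The three sets are therefore equal. The coefficients of $z_j^0$ then give $\ell=U(S,S)$.

\subsection{Part (b)}
If the sum is at least $L+1$, then $\chi_B(\ell)\geq\gamma(L+1)-\gamma$. Suppose that the sum is $L$, and compare coefficients.

The coefficient of $L$ shows that $\ell$ contains exactly $q$ levels of the form $y'_\pi$. If $y'_\pi$ occurs $n_\pi$ times, then $y_\pi$ occurs $2n_\pi/q$ times. Since $q$ is odd, $q$ divides $n_\pi$. Hence the small levels of $\ell$ form $T_\pi$ for a single $\pi=(S,S')$.

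The large levels add up to $s+2z(S)-2z(S')$. As in part (a), they include exactly three levels of the $x$ type, all equal to some $x_{S''}$. The level $z_j^1$ occurs $2(1_{S''}+1_S-1_{S'})(j)$ times, and $z_j^0$ and $z_j^1$ occur twice in total. Since $S=\Omega$ or $S'=\Omega$, this forces $S''\subseteq S'$.

If $S''=S'$, then $\ell=U(\pi)\cup T_\pi$. Otherwise, since $b(S)\leq2p^2+1\leq3p^2$,
\[
\chi_B(\ell)=\gamma L+3p^2(|S'|-|S''|)-b(S)\geq\gamma L .
\]

\section{Proof for Theorem \ref{thm2}}\label{appE}

A multiset of at most $M$ depths is regarded as a state by appending zeros. We write $t^{(n)}$ for $n$ copies of $t$, and $|\beta|=\sum_i\beta_i$.

\subsection{The decoding sets}
Three facts follow from the diversity orders.
\begin{itemize}
\item[(S1)] If $\beta\in\cB_{E_l}$, then $|\beta|\geq t_l$. The state $t_m^{(1)}$ is in $\cB_{E_l}$ for $m\geq l$, and $t_m^{(2)}$ is in $\cB_{E_l}$ for all $m\geq1$.
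\item[(S2)] If $|\beta|\geq s$, then $\beta\in\cB_A$. If $\beta\in\cB_A$, then $|\beta|\geq s-3/4$. The same holds for $B$, with $L$ in place of $s$.
\item[(S3)] If $\beta\in\cB_{G_l}$, then every $\beta_i\geq t_l$. The state $(L^{(M-1)},t_l)$ is in $\cB_{G_l}$.
\end{itemize}
For (S1), use $w_i\leq w_1\leq2w_2$ and \eqref{narrow}. For (S2), use $\big|\sum_iw_i\beta_i-N|\beta|\big|\leq M^2L=N/4$. For (S3), use $w_i\geq w_M$.

\subsection{Converse}
Assume that $(\mathbf r(v),\mathbf d)$ is achievable. Index the functions of Lemma~\ref{lem2} by the names of the users. By (P1), each of them is subadditive over disjoint groups of coordinates, and $F(t^{(n)})/n$ is nonincreasing in $n$.

\emph{Step 1: an upper bound from the users $E_l$.} By (S1) and (P2), for $m\leq J$,
\[
F_{E_m}(t_m^{(1)})\leq t_m-\sum_{l\leq m}r_{E_l},\qquad
F_{E_J}(t_m^{(2)})\leq2F_{E_m}(t_m^{(1)})-\sum_{l>m}r_{E_l}\leq2C(t_m).
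\]
Hence $F_{E_J}(\ell)\leq C(\ell)$ for every multiset $\ell$ of levels in which each element occurs at least twice. By (S2),
\begin{equation}\label{up}
F_A(\ell)\leq C(\ell)-r_A\qquad\text{for }\ell=U(S,S)\text{ and }\ell=T_\pi .
\end{equation}

\emph{Step 2: a lower bound from the users $G_l$.} The state $L^{(1)}$ is in $\cB_B$. Therefore
\[
F_B(L^{(1)})\leq L-\sum_lr_{E_l}-r_A-r_B=D(L),
\]
and $F_B(L^{(M-1)},0)\leq(M-1)D(L)$. On the other hand, (S3) and (P2) give
\begin{align*}
F_B(L^{(M-1)},t_m)&\geq\sum_{l\leq m}r_{G_l}+F_{G_m}(L^{(M-1)},0)\\
&\geq\sum_{l\leq m}r_{G_l}+\frac{M-1}{M}\sum_{l>m}r_{G_l}
=D(t_m)+(M-1)D(L).
\end{align*}
Raising one coordinate from $0$ to $t_m$ thus increases $F_B$ by at least $D(t_m)$ when the others equal $L$. By submodularity, the same holds for all values of the others. Hence $F_B(\ell)\geq D(\ell)$ for every multiset of at most $M$ levels. By (S2),
\begin{equation}\label{low}
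F_A(U(\pi)\cup T_\pi)\geq D(U(\pi))+D(T_\pi)+r_B .
\end{equation}

\emph{Step 3: the bounds meet.} Let $e=D+\kappa\chi_B$, which is nondecreasing, and put
\[
\Phi(S,S')=e(U(S,S'))+\kappa\,b(S).
\]
Exactly $2(j-1)+2\cdot1_S(j)$ elements of $U(S,S')$ are at least $z_j^1$, and no element of $T_\pi$ is. By \eqref{Ddef},
\[
C(U(S,S))=(e+\kappa\chi_A)(U(S,S))+\kappa\big(a(S)+b(S)\big),\qquad
C(T_\pi)=(e+\kappa\chi_A)(T_\pi).
\]
With \eqref{tight}, inequality \eqref{up} becomes
\begin{equation}\label{up2}
F_A(U(S,S))\leq\Phi(S,S),\qquad F_A(T_\pi)\leq e(T_\pi).
\end{equation}
Subadditivity, \eqref{low} and \eqref{tight} then give
\begin{equation}\label{low2}
F_A(U(\pi))\geq D(U(\pi))+r_B-\kappa\chi_B(T_\pi)=\Phi(\pi),\qquad\pi\in\mathcal P .
\end{equation}

Write the states in decreasing order. Since $x_\Omega\leq x_S$, the states $U(S,S)$ and $U(\Omega,\Omega)$ have maximum $U(\Omega,S)$ and minimum $U(S,\Omega)$. For $S\neq\Omega$, \eqref{low2}, submodularity and \eqref{up2} yield
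\begin{align*}
\Phi(S,\Omega)+\Phi(\Omega,S)&\leq F_A(U(S,\Omega))+F_A(U(\Omega,S))\\
&\leq F_A(U(S,S))+F_A(U(\Omega,\Omega))\leq\Phi(S,S)+\Phi(\Omega,\Omega).
\end{align*}
The two ends are equal, because $\Phi(S,S')$ is a function of $S$ plus a function of $S'$. Every inequality used is therefore an equality, and $F_A(U(S,\Omega))=\Phi(S,\Omega)$ for all $S\subseteq\Omega$. Consequently
\begin{equation}\label{pin}
F_A(U(S,\Omega))-F_A(U(\emptyset,\Omega))
=\kappa v(S)+2\sum_{j\in S}\big(e(z_j^1)-e(z_j^0)+\kappa\big).
\end{equation}

\emph{Step 4: conclusion.} By (P4) with $\beta^0=U(\emptyset,\Omega)$ and $\beta^j=U(\{j\},\Omega)$, the left side of \eqref{pin} is in $\cone_p$. Facts (F1) and (F2) give $v\in\cone_p$.

\subsection{The claim about layered MIMO-NOMA}
Suppose that a layered scheme supports $(\mathbf r(v),\mathbf d)$. Divide each $\Psi_j$ among the users in proportion to their bits in layer $j$, and let $\tilde\Psi_k$ be the total for user $k$. The functions
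\[
F_k(\beta)=\sum_i\sum_{k'>k}\tilde\Psi_{k'}(\beta_i)
\]
satisfy (P1) and (P2). Steps 1--3 used nothing else, so \eqref{pin} holds for them. Its left side is now modular, and hence so is $v$.

\subsection{Achievability}
Assume $v\in\cone_p$. We construct one layer for each user and verify the hypothesis of Lemma~\ref{lem1}(b). Mutual information is stated in units of $\log\varrho$ per slot. Approximating $v$ and the time fractions causes an arbitrarily small loss, which \eqref{def} permits and which is omitted.

\emph{Step 1: the bands.} There are two kinds of slots.
\begin{itemize}
\item For $1\leq l\leq J+1$, a fraction $\lambda$ of the slots has \emph{type $l$}. Layer $E_m$ owns $[t_{m-1},t_m]$ for $m<l$, and layer $G_m$ owns it for $m\geq l$.
\item For $2\leq l\leq J$, a fraction $\lambda_l$ of the slots \emph{assists $E_l$}. Layer $E_l$ owns $[0,h_l]$, where $h_l=t_l-t_{l-1}\leq t_1/2$ by \eqref{narrow}. Layer $G_1$ owns $[h_l,t_1]$, and $G_m$ owns $[t_{m-1},t_m]$ for $m\geq2$.
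\end{itemize}
These fractions add up to one. In some slots of type $l$, the \emph{thin band} $[t_{l-1},t_{l-1}+\omega]$ is now taken away from $G_l$.
\begin{itemize}
\item It goes to $A$ in a fraction $\kappa\big(\chi_A(t_l)-\chi_A(t_{l-1})\big)/\omega$ of all slots.
\item It goes to $B$ in a fraction $\kappa\big(\chi_B(t_l)-\chi_B(t_{l-1})\big)/\omega$.
\item If $t_l=z_j^1$, it becomes the \emph{$j$-th shared band} in a fraction $2\kappa/\omega$.
\end{itemize}
The three fractions add up to at most $\lambda$, by the choice of $\kappa$. All bands except the shared ones are Gaussian.

\emph{Step 2: the layers $E_l$ and $G_l$.} Let $\beta\in\cB_{E_l}$ be sorted, so that $|\beta|\geq t_l$. Layer $E_1$ obtains $\lambda_1\sum_i\min(\beta_i,t_1)\geq r_{E_1}$. For $l\geq2$, layer $E_l$ obtains $\lambda_l$ times
\[
\sum_i\Big(\min(\beta_i,h_l)+\big|[t_{l-1},t_l]\cap[0,\beta_i]\big|\Big).
\]
If $\beta_1<h_l$, this sum equals $|\beta|\geq2h_l$. Otherwise put $u=\min\{h_l,(t_l-\beta_1)^+\}$. The first mode contributes $2h_l-u$. The other depths add up to at least $u$, so those modes contribute at least $u$. In both cases the layer obtains at least $r_{E_l}$.

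Within $[0,t_m]$, layer $E_l$ owns average length $r_{E_l}$ if $l\leq m$, and $r_{E_l}/2$ if $l>m$. By \eqref{Cdef} and \eqref{Ddef}, the layers $G_1,\dots,G_m$ own average length $D(t_m)$. By (S3), all $M$ modes reach the bands of $G_l$ in every state of $\cB_{G_l}$. This layer therefore obtains $r_{G_l}$.

\emph{Step 3: the shared bands.} Let $\Theta=\lceil\varrho^{\omega/2}\rceil$. A \emph{digit} is a Gaussian integer whose real and imaginary parts lie in $\{0,\dots,\Theta-1\}$, and $\oplus$ is addition modulo $\Theta$. Group the slots with shared bands so that each group has one slot for each $j$. Each group is treated as one letter of the random code.

There are random digits $Z_1,\dots,Z_p$ for which $H(Z_S)/\log\varrho$ is arbitrarily close to $\omega v(S)/2$, for all $S$ and large $\varrho$. To obtain them, take $\lfloor(\omega/2)\log\varrho\rfloor$ independent copies of a random vector whose entropy function is close to $v$. Since $v(\{j\})\leq1$, each component has fewer than $\Theta^2$ typical sequences. Map these injectively to digits, and map all other sequences to one further digit.

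In each group, layer $A$ supplies independent uniform digits $O_1,\dots,O_p$. Layer $B$ supplies $(Z_1,\dots,Z_p)$ and, independently, uniform digits $\zeta_{j,1},\dots,\zeta_{j,2j-1}$ for each $j$. If the $j$-th shared band is $[t,t+\omega]$, its signal is proportional to
\[
\varrho^{-t/2}\Theta^{-1}\,\mathbf R\,(\zeta_{j,1},\dots,\zeta_{j,2j-1},\,Z_j\oplus O_j,\,0,\dots,0)^T .
\]
Here $\mathbf R$ is a Haar unitary matrix, drawn independently for each slot as part of the codebook.

Suppose that $m\leq2j$ modes have depth at least $t+\omega$, and that the earlier layers and the digits in positions $m+1,\dots,2j$ are known. We claim that the first $m$ digits then have conditional entropy $O(1)$. After scaling, the $m$ modes observe these digits through an $m\times m$ block $\mathbf R'$ of a Haar unitary matrix, in independent noise of bounded second moment. Inverting $\mathbf R'$ and rounding leaves an integer error vector of entropy $O(1+\mathbb E\log\|\mathbf R'^{-1}\|)$. This is finite and does not depend on $\varrho$ or $\mathbf H$.

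A uniform digit in each $j$-th shared band is worth $(2\kappa/\omega)\omega=2\kappa$, and $H(Z_S)$ is worth $\kappa v(S)$. Suppose that, for every $j$, at least $2(j-1)+2\cdot1_S(j)$ modes cover the $j$-th shared band. The receiver then learns $Z_j\oplus O_j$ for $j\in S$, up to $O(1)$ bits. From the shared bands, layer $A$ obtains at least
\begin{equation}\label{shA}
2\kappa|S|-\kappa v(S)=\kappa a(S).
\end{equation}
Given layer $A$, the receiver learns $Z_S$. Given also all the $Z_j$, the claim and the chain rule show that it gains at least $2(j-1)+1_S(j)$ digits from band $j$. So layer $B$ obtains at least
\begin{equation}\label{shB}
\kappa v(S)+2\kappa\big(p(p-1)+|S|\big)=\kappa b(S).
\end{equation}
Similarly, if one mode covers all the shared bands, layer $B$ obtains at least $2\kappa p$ from the digits $\zeta_{j,1}$.

\emph{Step 4: the layers $A$ and $B$.} Given a state $\beta$, let $\ell_i$ be the largest $t_l$ such that $\beta_i\geq t_{l-1}+\omega$, and let $\ell_i=0$ if there is none. Mode $i$ covers the thin bands of all types $l$ with $t_l\leq\ell_i$. The Gaussian bands therefore give at least $\kappa\chi_A(\ell)$ to layer $A$ and $\kappa\chi_B(\ell)$ to layer $B$.

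Also $\ell_i\geq\beta_i-\omega$, so $|\ell|\geq|\beta|-1/8$. Since $|\ell|$ is an integer, (S2) gives $|\ell|\geq s$ on $\cB_A$ and $|\ell|\geq L$ on $\cB_B$.

If some $\ell_i=L$, layer $A$ obtains at least $\kappa\chi_A(L)=r_A$, and layer $B$ obtains at least $\kappa\chi_B(L)+2\kappa p=r_B$. Otherwise Lemma~\ref{lem3} applies to the nonzero entries of $\ell$. The Gaussian bands alone suffice, except when $\ell=U(S,S)$ for layer $A$, or $\ell=U(\pi)\cup T_\pi$ for layer $B$. By \eqref{tight}, the shortfalls in these cases are $\kappa a(S)$ and $\kappa b(S)$. They are supplied by \eqref{shA} and \eqref{shB}.

Every layer thus obtains its multiplexing gain throughout its decoding set. Lemma~\ref{lem1}(b) shows that $(\mathbf r(v),\mathbf d)$ is achievable, which completes the proof.

\end{document}
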